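\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\zn}{\mathbb{Z}^N}
\newcommand{\A}{\alpha}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Optimal bounds for fractional HJB equations]{Optimal error bounds for monotone approximations of fractional HJB equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the main error bounds of Chowdhury and Jakobsen for degenerate nonlocal Hamilton--Jacobi--Bellman equations of order $\sigma\in(0,2)$. For powers of the discrete Laplacian we double their rate, to $\max\{1,\sigma\}$, and show that the new bound is sharp even for smooth data. For their diffusion corrected scheme with Lipschitz data we raise the rate from $\frac{4-\sigma}{4+\sigma}$ to $\frac{6-\sigma}{6+2\sigma}$. We then construct a monotone scheme with the higher rate $\frac{2}{2+\sigma}$, and prove that in dimension $N\ge2$ no translation invariant monotone scheme does better. For weakly non-degenerate equations of order $\sigma>1$, the last two rates are multiplied by $\sigma$.
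\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how fast monotone schemes on a grid of size $h$ can converge to the solution of the Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{eq}
\sup_{\A\in\mathcal A}\big\{f^\A(x)+c^\A(x)u(x)-\I^\A u(x)\big\}=0\quad\text{in }\rn,
\end{equation}
where
\[
\I^\A\phi(x)=\int_{\rn\setminus\{0\}}\big(\phi(x+\eta^\A(z))-\phi(x)-\eta^\A(z)\cdot D\phi(x)1_{|z|<1}\big)\,\nu_\A(dz)
\]
is a L\'evy operator of order at most $\sigma\in(0,2)$. Such equations describe discounted control problems for jump processes. In the \emph{strongly degenerate} case no ellipticity is assumed, and $u$ is in general only Lipschitz. In the \emph{weakly non-degenerate} case one of the operators is elliptic of order $\sigma$. Obstacle problems are the standard example.

Error bounds for degenerate second order HJB equations go back to Krylov \cite{K97,K05}; see also \cite{BJ}, and \cite{DK} for the weakly non-degenerate case. Nonlocal equations were treated in \cite{JKL,BJK,BCJ}, among others. To our knowledge, the best bounds for \eqref{eq} are those of Chowdhury and Jakobsen \cite{CJ}, whose setting we adopt. They analyse two schemes. One replaces the small jumps by a diffusion, following \cite{AR}. The other uses powers of the discrete Laplacian \cite{CRSTV}. The later paper \cite{CJL} extends the second scheme to more general equations, with an error bound for smooth solutions.

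The table lists the exponents of $h$ in the bounds for $\|u-u_h\|_{L^\infty}$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cc|cc}
&\multicolumn{2}{c|}{Lipschitz solutions}&\multicolumn{2}{c}{weakly non-deg., $\sigma>1$}\\
scheme&\cite{CJ}&this paper&\cite{CJ}&this paper\\\hline
discrete Laplacian&$\frac12$&$1$&$\frac\sigma2$&$\sigma$\\
diffusion corrected&$\frac{4-\sigma}{4+\sigma}$&$\frac{6-\sigma}{6+2\sigma}$&$\frac{\sigma(4-\sigma)}{4+\sigma}$&$\frac{\sigma(6-\sigma)}{6+2\sigma}$\\
resolvent corrected&--&$\frac2{2+\sigma}$&--&$\frac{2\sigma}{2+\sigma}$
\end{tabular}
\end{center}

\medskip\noindent\textbf{Main results.}

\smallskip\noindent(a) \emph{The exact rate for powers of the discrete Laplacian} (Theorems \ref{thm:lap} and \ref{thm:laplow}). Under the assumptions of \cite{CJ}, the worst case error is of exact order $h$ for $\sigma<1$, $h/|\log h|$ for $\sigma=1$, and $h^\sigma$ for $\sigma>1$. In particular the rates $\frac12$ and $\frac\sigma2$, described as optimal in \cite{CJ}, can be doubled.

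\smallskip\noindent(b) \emph{A better rate for the diffusion corrected scheme} (Theorem \ref{thm:dc}). It holds for every $\sigma$ and $N$, in both degeneracy regimes, with no additional assumptions.

\smallskip\noindent(c) \emph{The optimal rate for general L\'evy operators} (Theorems \ref{thm:res} and \ref{thm:low}). We treat the small jumps through their resolvent, and prove a matching lower bound for all translation invariant monotone schemes when $N\ge2$. We do not know whether the diffusion corrected scheme also attains this rate.

\medskip
As in Krylov's method, we mollify the solution of one problem to get an approximate subsolution of the other. The mollified function satisfies the original inequality with a nonnegative residual, which is usually discarded. We use this residual to absorb the truncation error. For this we need a mollifier that dominates its own derivatives.

In (a) and (c), the truncation error is absorbed by replacing the mollifier with a nearby positive kernel. In (b) we add to the mollified function a small multiple of the square of its Hessian. Adding squares of derivatives is Bernstein's technique; see \cite{K05} and \cite{CDV} for discrete and nonlocal versions. The gain it produces here resembles the energy estimates of the nonlinear adjoint method \cite{Ev}. The scheme in (c) is a variant of the Yosida approximation, which has been applied to convex semigroups in \cite{BKN}. The lower bound in (c) is in the spirit of the Motzkin--Wasow obstruction \cite{MW}.

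\medskip\noindent\textbf{Outline.}
Section \ref{sec:eq} contains the assumptions and the regularity we need. The schemes and error bounds are stated in Sections \ref{sec:dq} and \ref{sec:lap}, and proved in Sections \ref{sec:pf} and \ref{sec:pflap}. Section \ref{sec:ext} treats drift terms and non-symmetric operators.

\section{Degenerate fractional HJB equations}\label{sec:eq}

We write $\|\cdot\|_0$, $\|\cdot\|_{0,1}$ and $\|\cdot\|_{1,\beta}$ for the norms of $L^\infty$, $C^{0,1}_b$ and $C^{1,\beta}_b$, and put
\[
S_y\phi(x)=\phi(x+y)-2\phi(x)+\phi(x-y).
\]
A \emph{kernel} is a smooth function that is integrable together with all its derivatives. L\'evy operators map kernels to kernels and commute with convolutions. Constants $C,c>0$ depend only on $N$, $\sigma$ and the constants in the assumptions.

\subsection{Assumptions and wellposedness}
We assume that there are $K\ge1$ and $\lambda>0$ such that the following hold for all $\A$.
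\begin{itemize}
\item[(A1)] $\mathcal A$ is a separable metric space, $f^\A,c^\A,\eta^\A$ are continuous in all variables, $c^\A\ge\lambda$, and $\|f^\A\|_{0,1}+\|c^\A\|_{0,1}\le K$.
\item[(A2)] $|\eta^\A(z)|\le K|z|$ for $|z|<1$, and $\sup_\A\nu_\A(\{|\eta^\A|>r\})\to0$ as $r\to\infty$.
\item[(A3)] $\nu_\A(\{|z|\ge r\})+r^{-2}\int_{|z|<r}|z|^2\nu_\A(dz)\le Kr^{-\sigma}$ for $0<r\le1$.
\item[(A4)] On $\{|z|<1\}$, $\nu_\A$ is symmetric and $\eta^\A$ is odd.
\end{itemize}
For weakly non-degenerate equations we also assume:
\begin{itemize}
\item[(B1)] $c^\A\equiv\lambda$, and there is $\A_0$ such that $\nu_{\A_0}(dz)\ge K^{-1}|z|^{-N-\sigma}dz$ and $|\eta^{\A_0}(z)-z|\le K|z|^2$ on $\{|z|<1\}$.
\item[(B2)] $\|f^\A\|_{1,\beta}\le K$ for some $\beta\in((\sigma-1)^+,1]$.
\end{itemize}
These are the hypotheses of \cite{CJ}, with the bound on $\nu_\A$ in integral form and boundedness of $\eta^\A$ relaxed to tightness.

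A \emph{grid operator} is an operator of the form
\[
\phi\mapsto\sum_{j\in\zn}\kappa_j\big(\phi(\cdot+hj)-\phi\big),\qquad\kappa_j\ge0,\quad\sum_j\kappa_j<\infty.
\]
All our schemes have the form
\begin{equation}\label{scheme}
\sup_{\A\in\mathcal A}\big\{f^\A(x)+c^\A(x)u_h(x)-\I^\A_hu_h(x)\big\}=0\quad\text{in }\rn,
\end{equation}
where $0<h\le1$ and the $\I_h^\A$ are grid operators with $\sup_\A\sum_j\kappa_j^\A<\infty$.

\begin{prop}\label{prop:wp}
Assume (A1)--(A3). Then \eqref{eq} has a unique bounded viscosity solution $u$, and \eqref{scheme} has a unique bounded solution $u_h$. Let $(v,L^\A)$ be $(u,\I^\A)$ or $(u_h,\I^\A_h)$.
\begin{itemize}
\item[(a)] $\|v\|_{0,1}\le C$.
\item[(b)] If $W\in C_b^\infty$, $d\ge0$, and $f^\A+c^\A W-L^\A W\le d$ for all $\A$, then $W\le v+d/\lambda$.
\item[(c)] $L^\A(v*\chi)\ge(f^\A+c^\A v)*\chi$ for every $\A$ and every kernel $\chi\ge0$.
\item[(d)] If $c^\A\equiv\lambda$, then $S_yv\le\lambda^{-1}\sup_\A\|S_yf^\A\|_0$.
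\end{itemize}
\end{prop}

\begin{proof}
Existence and the comparison principle are standard; see \cite[Proposition 2.2, Theorem 3.4]{CJ} and \cite{JK,ChJ}. Comparison gives (b), and comparison with constants and translates gives (a).

For $u_h$, part (c) follows by convolving \eqref{scheme}. The same argument applies to the solutions of \eqref{eq} when the $\I^\A$ are replaced by bounded monotone approximations. These solutions converge to $u$ boundedly and locally uniformly by stability of viscosity solutions, so (c) holds for $u$.

For (d), apply (c) and (b) to $W=v*\chi$, and let $\chi$ converge to the measure with mass $\frac12$ at each of $\pm y$.
\end{proof}

\subsection{Second differences of the solution}
A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(tr)\le Kt^p\omega(r)$ for all $t\ge1$, $r>0$, and some fixed $p<2$. We state all upper bounds under the following condition.
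\begin{itemize}
\item[(R$_\omega$)] $\|S_yu\|_0+\|S_yf^\A\|_0\le K\omega(|y|)$ for all $y\neq0$ and $\A$, and either $\omega(r)=r$ or $c^\A\equiv\lambda$.
\end{itemize}
After increasing $K$, \emph{this condition always holds with $\omega(r)=r$}, by Proposition \ref{prop:wp}(a). In the weakly non-degenerate case it holds with the modulus
\[
\omega_\sigma(r)=\begin{cases}r,&\sigma<1,\\ r/\log(e+1/r),&\sigma=1,\\ r^\sigma,&\sigma>1.\end{cases}
\]

\begin{thm}\label{thm:reg}
Assume (A1)--(A4), (B1) and (B2). Then (R$_\omega$) holds with $\omega=\omega_\sigma$ and a larger $K$.
\end{thm}

For $\sigma>1$ this is \cite[Theorem 2.7]{CJ}. We give a direct proof that also yields the logarithm at $\sigma=1$.

\begin{proof}
Put $\gamma=1+\beta>\max\{1,\sigma\}$. The bound on $f^\A$ follows from $\min\{r^\gamma,1\}\le C\omega_\sigma(r)$. Fix $x$ and a kernel $\chi\ge0$ of mass one, and let $q(y)=-S_y(u*\chi)(x)$. Then $q$ is even, $q(0)=0$, $\|q\|_{0,1}\le C$, and by Proposition \ref{prop:wp}(d),
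\begin{equation}\label{semi}
S_zq(y)\ge-C|z|^\gamma,\qquad q(z)\ge-C|z|^\gamma.
\end{equation}
It suffices to prove $q(y)\le C\omega_\sigma(|y|)$ for $|y|\le\frac12$.

Proposition \ref{prop:wp}(c) and symmetry give $\int_{|z|<1}q(\eta^{\A_0}(z))\,\nu_{\A_0}(dz)\le C$. By \eqref{semi} and (A3), the same bound holds with $q^+$ in place of $q$. By (B1) and the Lipschitz bound on $q$,
\[
\int_{|z|<1}q^+(z)|z|^{-N-\sigma}dz\le C.
\]
Let $\bar q(t)$ be the mean of $q$ over $\{|z|<t\}$. Fix $r\le1$ and put $T=\{r,2r,4r,\dots\}\cap(0,1]$. The last estimate implies $\sum_{t\in T}t^{-\sigma}\bar q(t)\le C$.

By \eqref{semi}, $q(2z)\ge2q(z)-C|z|^\gamma$. Averaging and iterating, we get $\bar q(t)/t\ge\bar q(r)/r-Ct^\beta$ for $t\in T$. Hence
\[
\frac{\bar q(r)}r\sum_{t\in T}t^{1-\sigma}\le C+C\sum_{t\in T}t^{\gamma-\sigma}\le C.
\]
The sum on the left is at least $cr/\omega_\sigma(r)$, so $\bar q(r)\le C\omega_\sigma(r)$. Finally let $|y|=r/2$ and average the first inequality in \eqref{semi} over $|z|<r/2$. Using the second inequality as well, we find $q(y)\le2^N\bar q(r)+Cr^\gamma\le C\omega_\sigma(|y|)$.
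\end{proof}

\section{Difference-quadrature schemes}\label{sec:dq}

Fix $\delta\in(0,1]$. Let $\mu^\A_\delta$ and $\mu^{\A,\delta}$ be the images under $\eta^\A$ of the restrictions of $\nu_\A$ to $\{|z|<\delta\}$ and $\{|z|\ge\delta\}$. By (A4), $\I^\A=\I^\A_\delta+\I^{\A,\delta}$, where
\[
\I_\delta^\A\phi=\frac12\int S_y\phi\,\mu_\delta^\A(dy),\qquad
\I^{\A,\delta}\phi=\int\big(\phi(\cdot+y)-\phi\big)\mu^{\A,\delta}(dy).
\]
Let $\ell_j\ge0$ be the nodal basis for multilinear interpolation on $h\zn$. For a finite measure $\mu\geq0$, let $\mathcal G_h[\mu]$ be the grid operator with weights $\kappa_j=\int\ell_j\,d\mu$. The usual interpolation estimate gives
\begin{equation}\label{interp}
\Big\|\mathcal G_h[\mu]\phi-\int\big(\phi(\cdot+y)-\phi\big)\mu(dy)\Big\|_0\le Ch^2\mu(\rn)\|D^2\phi\|_0.
\end{equation}

\subsection{Diffusion correction}
Let $a_\delta^\A=\frac12\int yy^T\mu_\delta^\A(dy)$, and let $\varsigma_1,\dots,\varsigma_N$ be the columns of its square root. For $k>0$, let $\mu^\A_{\delta,k}$ put mass $k^{-2}$ at each of the points $\pm k\varsigma_i$, counted with multiplicity. The scheme of \cite[Section 3]{CJ} is \eqref{scheme} with\footnote{The second differences in \cite{CJ} are divided by $2k^2$. We divide by $k^2$, as consistency with $\operatorname{tr}[a^\A_\delta D^2\phi]$ requires.}
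\begin{equation}\label{dc}
\I_h^\A=\mathcal G_h\big[\mu^\A_{\delta,k}+\mu^{\A,\delta}\big].
\end{equation}

\begin{thm}[Diffusion corrected scheme]\label{thm:dc}
Assume (A1)--(A4) and (R$_\omega$), and let $\I_h^\A$ be given by \eqref{dc} with $k=\delta^{\sigma/2}$. Then
\[
\|u-u_h\|_0\le C\omega\big(\delta^{1-\sigma/6}+h\delta^{-\sigma/2}\big).
\]
In particular, for $\delta=h^{\frac3{3+\sigma}}$ the error is at most $Ch^{\frac{6-\sigma}{6+2\sigma}}$ under (A1)--(A4) alone, and at most $C\omega_\sigma\big(h^{\frac{6-\sigma}{6+2\sigma}}\big)$ if (B1) and (B2) also hold.
\end{thm}

\subsection{Resolvent correction}
Put $\tau=\delta^\sigma/K$ and $R^\A=(1-\tau\I_\delta^\A)^{-1}$. Thus $R^\A\phi=\int\phi(\cdot+y)\pi_0^\A(dy)$, where $\pi_0^\A$ is the law of the L\'evy process generated by $\I_\delta^\A$ at an independent exponential time of mean $\tau$. This is a symmetric probability measure with Fourier transform
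\[
\Big(1+\tau\int(1-\cos\xi\cdot y)\,\mu_\delta^\A(dy)\Big)^{-1}.
\]
We define
\begin{equation}\label{res}
\pi^\A=\big(1-\tau\mu^{\A,\delta}(\rn)\big)\pi_0^\A+\tau\,\pi_0^\A*\mu^{\A,\delta},\qquad
\I_h^\A=\tau^{-1}\mathcal G_h[\pi^\A].
\end{equation}
By (A3), $\tau\mu^{\A,\delta}(\rn)\le1$. Hence $\pi^\A$ is a probability measure and the scheme is monotone. Averaging against $\pi^\A$ is the operator $R^\A(1+\tau\I^{\A,\delta})=1+\tau R^\A\I^\A$, so \eqref{interp} gives
\begin{equation}\label{rescons}
\|\I_h^\A\phi-R^\A\I^\A\phi\|_0\le Ch^2\delta^{-\sigma}\|D^2\phi\|_0.
\end{equation}

\begin{thm}[Resolvent corrected scheme]\label{thm:res}
Assume (A1)--(A4) and (R$_\omega$), and let $\I_h^\A$ be given by \eqref{res}. Then
\[
\|u-u_h\|_0\le C\omega\big(\delta+h\delta^{-\sigma/2}\big).
\]
In particular, for $\delta=h^{\frac2{2+\sigma}}$ the error is at most $Ch^{\frac2{2+\sigma}}$ under (A1)--(A4) alone, and at most $C\omega_\sigma\big(h^{\frac2{2+\sigma}}\big)$ if (B1) and (B2) also hold.
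\end{thm}

\subsection{A lower bound for monotone schemes}
By a \emph{monotone method} we mean any rule that assigns a grid operator to each L\'evy operator and each $h$. We impose no condition on the size or symmetry of the stencil.

\begin{thm}[Optimality]\label{thm:low}
Let $N\ge2$ and $\gamma\in[1,2)$. There are $K,c,h_0>0$, depending only on $N,\sigma,\gamma$, with the following property. For every monotone method and every $h\le h_0$, there is an equation \eqref{eq} with $c^\A\equiv1$ that satisfies (A1)--(A4) and (R$_\omega$) with $\omega(r)=r^\gamma$, and for which
\[
\|u-u_h\|_0\ge c\,h^{\frac{2\gamma}{2+\sigma}}.
\]
If $\gamma>\max\{1,\sigma\}$, the equation can also be taken to satisfy (B1) and (B2) with $\beta=\gamma-1$.
\end{thm}

\begin{rem}
(a) Theorem \ref{thm:res} is therefore sharp for each modulus $r^\gamma$ with $1\le\gamma<2$. The case $\gamma=1$ is the strongly degenerate case. In the weakly non-degenerate case, $\frac{2\max\{1,\sigma\}}{2+\sigma}$ is the largest exponent that can hold for all $\beta$ allowed in (B2). We do not prove that it is sharp for each fixed $\beta$.

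(b) Sharpness always refers to the worst case over data with given bounds. The examples depend on $h$.

(c) For all $\sigma\in(0,2)$,
\[
\frac{4-\sigma}{4+\sigma}<\frac{6-\sigma}{6+2\sigma}<\frac2{2+\sigma}.
\]
Thus Theorem \ref{thm:dc} improves \cite[Theorems 3.6 and 3.8]{CJ}. As $\sigma\to2$, the corresponding weakly non-degenerate rates tend to $\frac23$, $\frac45$ and $1$.
\end{rem}

\section{The discrete fractional Laplacian}\label{sec:lap}

Let $\Delta_h$ be the standard $(2N+1)$-point Laplacian, and consider
\begin{equation}\label{lap}
\I^\A=-a^\A(-\Delta)^{\sigma/2},\qquad\I_h^\A=-a^\A(-\Delta_h)^{\sigma/2},\qquad0\le a^\A\le K.
\end{equation}
Here $(-\Delta_h)^{\sigma/2}$ has symbol $\big(\sum_i4h^{-2}\sin^2(h\xi_i/2)\big)^{\sigma/2}$, and its negative is a grid operator \cite{CRSTV,CJL}. Assumptions (A2)--(A4) hold automatically. Assumption (B1) says that $c^\A\equiv\lambda$ and that some $a^{\A_0}$ is positive.

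\begin{thm}\label{thm:lap}
Assume (A1), \eqref{lap} and (R$_\omega$). Then $\|u-u_h\|_0\le C\omega(h)$. In particular, the error is at most $Ch$ under (A1) alone, and at most $C\omega_\sigma(h)$ if (B1) and (B2) also hold.
\end{thm}

This improves \cite[Theorem 4.2]{CJ}. Neither of the last two bounds can be improved, and in the second case smoother data do not help.

\begin{thm}\label{thm:laplow}
Let $N\ge1$ and $0<h\le1$. There are problems of the form \eqref{lap}, with constants in the assumptions independent of $h$, such that:
\begin{itemize}
\item[(a)] (A1) holds and $\|u-u_h\|_0\ge h/2$;
\item[(b)] (A1), (B1) and (B2) hold, all derivatives of the $f^\A$ are bounded independently of $h$, and $\|u-u_h\|_0\ge c\,\omega_\sigma(h)$.
\end{itemize}
\end{thm}

\section{Proofs for the difference-quadrature schemes}\label{sec:pf}

\subsection{A mollifier that dominates its derivatives}\label{sec:moll}
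In this subsection, \eqref{scheme} is any scheme, and (A1)--(A3) and (R$_\omega$) hold.

Put $\Phi(y)=(1+|y|)^{-N-2}$. Let $\varphi\ne0$ be a real, even Schwartz function whose Fourier transform is supported in $\{|\xi|\le\frac12\}$, normalised so that $\rho_1=\varphi^2*\Phi$ has mass one. The ratio $\Phi(y-z)/\Phi(y)$ lies between $(1+|z|)^{-N-2}$ and $(1+|z|)^{N+2}$. Therefore $\rho_1\ge c\Phi$ and $|D^n\rho_1|\le C_n\Phi$ for $n\ge0$. Also $\Phi*\Phi\le C\Phi$.

For $\eps>0$, let $\rho=\eps^{-N}\rho_1(\cdot/\eps)$. This is an even kernel, $\hat\rho$ is supported in $\{|\xi|\le1/\eps\}$, and
\begin{equation}\label{rho}
\begin{gathered}
|D^n\rho(y+z)|\le C_n\eps^{-n}\rho(y)\quad\text{for }|z|\le\eps,\\
\rho*\rho\le C\rho,\qquad\int\omega(|y|)\rho(y)\,dy\le C\omega(\eps).
\end{gathered}
\end{equation}
The last bound uses $p<2$.

We treat the two sides of the error estimate together. Throughout,
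\[
(v,L^\A;\tilde v,\tilde L^\A)\quad\text{is}\quad(u,\I^\A;u_h,\I_h^\A)\quad\text{or}\quad(u_h,\I_h^\A;u,\I^\A),
\]
and we put
\[
F^\A=f^\A+c^\A v,\qquad E=\|u-u_h\|_0,\qquad m=\omega(\eps)+E.
\]

\begin{lem}\label{lem:conv}
If $\chi$ is even, $\int\chi=0$ and $|\chi|\le B\rho$, then $\|v*\chi\|_0+\|F^\A*\chi\|_0\le CBm$. Moreover,
\begin{equation}\label{der}
\|D^n(v*\rho)\|_0+\|D^n(F^\A*\rho)\|_0\le C_n\eps^{-n}m\qquad\text{for }n\ge2.
\end{equation}
\end{lem}

\begin{proof}
We have $\phi*\chi=\frac12\int S_y\phi\,\chi(y)dy$. By (R$_\omega$), the second differences of $u$ and of $f^\A+c^\A u$ are bounded by $C\omega(|y|)$. This proves the first claim for $v=u$. Replacing $u$ by $u_h$ adds at most $CBE$. For even $n$, \eqref{der} follows by taking $\chi$ to be a derivative of $\rho$. For odd $n$, use $\|D\phi\|_0^2\le C\|\phi\|_0\|D^2\phi\|_0$.
\end{proof}

\begin{lem}\label{lem:comp}
There is $\vartheta>0$, depending only on the constants in the assumptions, with the following property. Let $\bar\rho$ be $\rho$ or $\rho*\rho$. Suppose that for both choices of $v$ there is $W\in C_b^\infty$ such that
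\begin{equation}\label{crit}
\|W-v*\bar\rho\|_0\le\vartheta m,\qquad\tilde L^\A W\ge F^\A*\bar\rho-\vartheta m\quad\text{for all }\A.
\end{equation}
Then $E\le C\omega(\eps)$.
\end{lem}

\begin{proof}
By (R$_\omega$) and \eqref{rho}, $F^\A*\bar\rho\ge f^\A+c^\A(v*\bar\rho)-C\omega(\eps)$. Here the commutator with $c^\A$ is $O(\eps)$, and it vanishes when $c^\A\equiv\lambda$. Proposition \ref{prop:wp}(b) now gives
\[
v*\bar\rho\le\tilde v+d,\qquad d=C(\omega(\eps)+\vartheta m).
\]
For $v=u$ this yields $u\le u_h+d+C\omega(\eps)$.

For the opposite bound, Proposition \ref{prop:wp}(a) or (d) gives
\[
u_h(x)\le2u_h(x-y)-u_h(x-2y)+C\omega(|y|).
\]
Integrate against $\bar\rho(y)$, and use the estimate for $v=u_h$ together with the bound just proved:
\[
u_h(x)\le2u(x)-\int u(x-2y)\bar\rho(y)dy+3d+C\omega(\eps)\le u(x)+3d+C\omega(\eps).
\]
Thus $E\le C\omega(\eps)+C\vartheta E$, and we choose $\vartheta$ so that $C\vartheta\le\frac12$.
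\end{proof}

In each application, $\eps$ is $\theta^{-1}$ times the argument of $\omega$ in the theorem. We verify \eqref{crit} with $C\theta$ in place of $\vartheta$, where $C$ does not depend on the small parameter $\theta\in(0,1)$. Fixing $\theta$ and using the growth condition on $\omega$ then proves the theorem. The special cases follow from Theorem \ref{thm:reg}.

\subsection{Diffusion correction -- the proof of Theorem \ref{thm:dc}}
Let $\eps=\theta^{-1}(\delta^{1-\sigma/6}+h\delta^{-\sigma/2})$, so that
\begin{equation}\label{small}
\delta^{3-\sigma/2}\le\theta\eps^3,\qquad h\le h\delta^{-\sigma/2}\le\theta\eps.
\end{equation}
Define
\[
w=v*\rho,\qquad V=\eps^2D^2w,\qquad W=\Big(w+\frac\theta m|V|^2\Big)*\rho,
\]
where matrices carry the Euclidean norm and inner product. These functions do not depend on $\A$. By \eqref{der}, $\|D^nV\|_0\le C_n\eps^{-n}m$ for $n\ge0$. In particular, $\|W-v*\rho*\rho\|_0\le C\theta m$. It remains to bound $\tilde L^\A W$ from below. We fix $\A$ and omit it from the notation.

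\smallskip\noindent1) \emph{The residual.}
Let $G=Lw-F*\rho$. Apply Proposition \ref{prop:wp}(c) to $\rho$ and to the nonnegative kernels $C\eps^{-2}\rho\pm\partial_{ij}\rho$. This gives $G\ge0$ and $\eps^2|D^2G|\le CG$. Since $LV=\eps^2D^2(F*\rho+G)$, we obtain the pointwise bound
\begin{equation}\label{LV}
|LV|\le C(m+G).
\end{equation}

\smallskip\noindent2) \emph{The truncation error.}
Write $\mu=\mu_\delta$ and $\mu'=\mu_{\delta,k}$. Both measures are symmetric and have second moment matrix $2a_\delta$, where $|a_\delta|\le C\delta^{2-\sigma}$. Since $k=\delta^{\sigma/2}$, both are supported in $\{|y|\le C\delta\}$, and $\mu'$ has mass $2N\delta^{-\sigma}$. In particular $\int|y|^6(\mu+\mu')(dy)\le C\delta^{6-\sigma}$. By Taylor's formula and \eqref{interp},
\[
\tilde L-L=\pm\mathcal Q+\mathcal R,\qquad
\mathcal Q\phi=\frac1{24}\int(y\cdot D)^4\phi\,(\mu'-\mu)(dy),
\]
where $\|\mathcal R\phi\|_0\le C(\delta^{6-\sigma}\|D^6\phi\|_0+h^2\delta^{-\sigma}\|D^2\phi\|_0)$. By \eqref{small},
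\begin{equation}\label{R}
\|\mathcal Rw\|_0+\|\mathcal RV\|_0\le C\theta^2m.
\end{equation}

We estimate $\mathcal Q$ in terms of the function $Z\ge0$ defined by
\[
Z^2=\int\big(|(y\cdot D)V|^2*\rho\big)\,\mu(dy).
\]
The integrand is a quadratic form in $y$, so $Z$ is unchanged if $\mu$ is replaced by $\mu'$. Integrating by parts once and three times, respectively, and using \eqref{rho}, we get
\begin{align*}
\big|\big((y\cdot D)^4w\big)*\rho\big|&\le C\eps^{-3}|y|^3\,|(y\cdot D)V|*\rho,\\
\big|\big(V\cdot(y\cdot D)^4V\big)*\rho\big|&\le Cm\,\eps^{-3}|y|^3\,|(y\cdot D)V|*\rho.
\end{align*}
In the second line, the three derivatives fall on $x'\mapsto\rho(x-x')V(x')$. Now integrate against $\mu+\mu'$. By the Cauchy--Schwarz inequality and \eqref{small},
\begin{equation}\label{Q}
|(\mathcal Qw)*\rho|\le C\theta Z,\qquad|(V\cdot\mathcal QV)*\rho|\le C\theta mZ.
\end{equation}

\smallskip\noindent3) \emph{The gain from the quadratic term.}
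The function $\Gamma=\tilde L|V|^2-2V\cdot\tilde LV$ is the integral of $|V(\cdot+y)-V|^2$ against the jump measure of $\tilde L$. Let $\tilde\mu=\mu$ if $\tilde L=\I$, and $\tilde\mu=\mu'$ if $\tilde L=\I_h$. Then
\[
\Gamma\ge\frac12\int|V(\cdot+y)-V|^2\,\tilde\mu(dy)-C\delta^{-\sigma}h^4\|D^2V\|_0^2.
\]
This is immediate in the first case. In the second it follows from the interpolation estimate and Jensen's inequality
\[
\sum_j\ell_j(y)|V(\cdot+hj)-V|^2\ge\Big|\sum_j\ell_j(y)V(\cdot+hj)-V\Big|^2.
\]
By symmetry of $\tilde\mu$ and Taylor's formula,
\begin{align*}
\int|V(\cdot+y)-V|^2\tilde\mu(dy)&\ge\frac14\int|V(\cdot+y)-V(\cdot-y)|^2\tilde\mu(dy)\\
&\ge\frac12\int|(y\cdot D)V|^2\tilde\mu(dy)-C\delta^{6-\sigma}\|D^3V\|_0^2.
\end{align*}
Using \eqref{small} again, we conclude that
\begin{equation}\label{Gamma}
\Gamma*\rho\ge\tfrac14Z^2-C\theta^2m^2.
\end{equation}

\smallskip\noindent4) \emph{Conclusion.}
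We have $\tilde LW=(\tilde Lw)*\rho+\frac\theta m(2V\cdot\tilde LV+\Gamma)*\rho$. Inserting \eqref{LV}--\eqref{Gamma} and $|V|\le Cm$ gives
\[
\tilde LW\ge F*\rho*\rho+(1-C\theta)\,G*\rho+\theta\Big(\frac{Z^2}{4m}-CZ\Big)-C\theta m.
\]
For small $\theta$ the second term is nonnegative, and the third is at least $-C\theta m$. Lemma \ref{lem:comp} with $\bar\rho=\rho*\rho$ completes the proof.\qed

\subsection{Resolvent correction -- the proof of Theorem \ref{thm:res}}\label{sec:pfres}
Let $\eps=\theta^{-1}(\delta+h\delta^{-\sigma/2})$ with $\theta\le1/K$. The jumps of $\I^\A_\delta$ then have length at most $\eps$. By (A3) and \eqref{rho},
\begin{equation}\label{dom}
|\tau\I_\delta^\A D^n\rho|\le C\delta^2\eps^{-2-n}\rho\le C\theta\eps^{-n}\rho,\qquad n=0,2.
\end{equation}
Consider the even kernels of mass one
\[
\rho_-^\A=\rho-\tau\I_\delta^\A\rho,\qquad\rho_+^\A=R^\A\rho.
\]
By \eqref{dom}, $(1-C\theta)\rho\le\rho_-^\A\le(1+C\theta)\rho$. The operator $R^\A$ preserves order and $R^\A\rho_-^\A=\rho$, so also $(1-C\theta)\rho_+^\A\le\rho\le(1+C\theta)\rho_+^\A$. For small $\theta$ it follows that
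\[
\rho_\pm^\A\ge0,\qquad|\rho_\pm^\A-\rho|\le C\theta\rho,\qquad|D^2\rho_-^\A|\le C\eps^{-2}\rho.
\]

By Lemma \ref{lem:conv}, the second derivatives of $u*\rho$ and $u_h*\rho_-^\A$ are bounded by $C\eps^{-2}m$. Hence \eqref{rescons} gives
\begin{align*}
\I_h^\A(u*\rho)&\ge R^\A\I^\A(u*\rho)-C\theta^2m=\I^\A(u*\rho_+^\A)-C\theta^2m,\\
\I^\A(u_h*\rho)&=R^\A\I^\A(u_h*\rho_-^\A)\ge\I_h^\A(u_h*\rho_-^\A)-C\theta^2m.
\end{align*}
Since $\rho^\A_\pm\geq0$, Proposition \ref{prop:wp}(c) applies to the right-hand sides. Together with Lemma \ref{lem:conv} for $\chi=\rho_\pm^\A-\rho$, it gives in both cases
\[
\tilde L^\A(v*\rho)\ge F^\A*\rho_\pm^\A-C\theta^2m\ge F^\A*\rho-C\theta m.
\]
Now apply Lemma \ref{lem:comp} with $W=v*\rho$ and $\bar\rho=\rho$.\qed

\subsection{The lower bound -- the proof of Theorem \ref{thm:low}}
We use two one-dimensional operators. Accuracy will force the discrete symbol of the first to be large at a certain high frequency, while periodicity of that symbol forces it to be small there.

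Let $s_*$ be the largest power of two not exceeding $h^{-2/(2+\sigma)}$, and take $h_0$ so small that $s_*\ge2$. Put $b=hs_*/(2\pi)\le1$ and
\[
e_1=(1,b,0,\dots,0),\qquad e_2=(0,1,0,\dots,0).
\]
For $i=1,2$, let $\I^i$ have symbol $-\psi_i$, where $\psi_i(\xi)=|e_i\cdot\xi|^\sigma$. This corresponds to $\eta^i(z)=z_1e_i$ and the L\'evy measure of the fractional Laplacian, so (A2)--(A4) hold.

The grid operators $\I_h^i$ given by the method have symbols $-p_i$, where
\[
p_i(\xi)=\sum_j\kappa_j^i\big(1-e^{\ii hj\cdot\xi}\big).
\]
By the Cauchy--Schwarz inequality,
\[
|p_i(\xi+\xi')-p_i(\xi)-p_i(\xi')|\le2\big(\operatorname{Re}p_i(\xi)\operatorname{Re}p_i(\xi')\big)^{1/2}.
\]
Hence the even function $|p_i|^{1/2}$ is subadditive.

\smallskip\noindent1) \emph{Test problems.}
For $|\xi|\ge1$ and $\emptyset\ne\mathcal A\subset\{1,2\}$, let
\[
A=\frac{|\xi|^{-\gamma}}{1+\sum_{i\in\mathcal A}\psi_i(\xi)},\qquad u=A\cos(\xi\cdot x),\qquad f^i=-(1+\psi_i(\xi))u.
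\]
Then $u$ solves \eqref{eq} with $c^i=1$, and (A1) and (R$_\omega$) hold uniformly. If $\gamma>\max\{1,\sigma\}$, we add a control with $\I^0=-(-\Delta)^{\sigma/2}$ and $f^0=-2$. Since $A(1+|\xi|^\sigma)\le2$, the solution does not change, and (B1) and (B2) hold.

Let $E$ now denote the supremum of $\|u-u_h\|_0$ over these problems, and put $E_s=Es^\gamma$. We must show that $E_{s_*}\ge c$. We may therefore assume that $E_{s_*}$ is small.

By uniqueness, $u_h=U(\xi\cdot x)$ for a $2\pi$-periodic function $U$. Its mean is at most $E$ in absolute value, and its Fourier coefficient $B=\frac1\pi\int_0^{2\pi}U(t)e^{-\ii t}dt$ satisfies $|B-A|\le2E$. For $i\in\mathcal A$, the periodic function $f^i+u_h-\I_h^iu_h$ is nonpositive and has the same mean as $U$. Its Fourier coefficient $(1+p_i)B-(1+\psi_i)A$ is therefore at most $2E$ in modulus. Thus
\begin{equation}\label{test}
|p_i(\xi)B-\psi_i(\xi)A|\le4E,\qquad i\in\mathcal A.
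\end{equation}

\smallskip\noindent2) \emph{Consequences for the symbols.}
Let $\xi(s,t)=(s-bt,t,0,\dots,0)$, so that $\psi_1=|s|^\sigma$ and $\psi_2=|t|^\sigma$ at this point. Put $P_i(s,t)=|p_i(\xi(s,t))|^{1/2}$, and let $1\le s\le s_*$. With a single control, \eqref{test} and $|B-A|\le2E$ give
\begin{equation}\label{t1}
P_1(0,s)+P_2(s,0)\le CE_s^{1/2},\qquad P_1(1,1)\ge1-CE.
\end{equation}
Next use both controls at $\xi(s,s)$ or $\xi(2s,s)$. There $\psi_iA\ge cs^{-\gamma}$, so \eqref{test} gives $|p_i|/\psi_i=(1+O(E_s))A/|B|$ for both $i$. Consequently,
\begin{equation}\label{t2}
\begin{aligned}
P_2(s,s)&\ge(1-CE_s)P_1(s,s),\\
P_1(2s,s)&\ge2^{\sigma/2}(1-CE_s)P_2(2s,s).
\end{aligned}
\end{equation}

\smallskip\noindent3) \emph{Iteration over dyadic frequencies.}
Subadditivity gives
\[
P_1(2s,2s)\ge P_1(2s,s)-P_1(0,s),\qquad P_2(2s,s)\ge P_2(s,s)-P_2(s,0).
\]
Let $X(s)=\min\{1,s^{-\sigma/2}P_1(s,s)\}$. Combining these inequalities with \eqref{t1} and \eqref{t2}, we find $X(2s)\ge X(s)-CE_s^{1/2}$. Summing over $s=1,2,4,\dots,s_*/2$ gives
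\[
X(s_*)\ge1-CE_{s_*}^{1/2}.
\]

\smallskip\noindent4) \emph{Periodicity.}
By the choice of $b$, the point $\xi(s_*,2\pi/h)$ lies in $\frac{2\pi}h\zn$. Hence $P_1(s_*,2\pi/h)=0$. Let $n=\lceil2\pi/(hs_*)\rceil$. Then $n\le Cs_*^{\sigma/2}$ and $2\pi/(nh)\in[s_*/2,s_*]$. By subadditivity and \eqref{t1},
\[
P_1(s_*,s_*)\le P_1(0,s_*)+nP_1\big(0,\tfrac{2\pi}{nh}\big)\le Cs_*^{\sigma/2}E_{s_*}^{1/2}.
\]
Thus $X(s_*)\le CE_{s_*}^{1/2}$. Together with step 3 this gives $E_{s_*}\ge c$.\qed

\section{Proofs for the discrete fractional Laplacian}\label{sec:pflap}

\subsection{The proof of Theorem \ref{thm:lap}}
We use the notation of Section \ref{sec:moll} with $\eps=h/\theta$. The symbol of $(-\Delta_h)^{\sigma/2}$ is $|\xi|^\sigma q(h\xi)$, where
\[
q(\xi)=\Big(|\xi|^{-2}\sum_i4\sin^2(\xi_i/2)\Big)^{\sigma/2}.
\]
The smooth function $\sum_i4\sin^2(\xi_i/2)-|\xi|^2$ vanishes to fourth order at $0$, and $q\ge c$ for $0<|\xi|\le2$. On that set we therefore have $|D^n(q^{\pm1}-1)|\le C_n|\xi|^{2-n}$.

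Let $\zeta$ be a smooth even cutoff, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Then $M_\pm(\xi)=(q(\theta\xi)^{\pm1}-1)\zeta(\xi)$ satisfies $|D^nM_\pm|\le C_n\theta^2|\xi|^{2-n}$. Split $M_\pm$ by a smooth dyadic partition of unity. After integration by parts, the piece supported where $|\xi|\sim t$ has inverse Fourier transform bounded by
\[
C\theta^2t^{N+2}(1+t|y|)^{-N-3}.
\]
The sum of these bounds over dyadic $t\le2$ is at most $C\theta^2\Phi(y)$. After rescaling, $M_\pm(\eps\xi)$ is thus the Fourier transform of a real, even function $\chi_\pm$ with $\int\chi_\pm=0$ and $|\chi_\pm|\le C\theta^2\rho$.

Put $\rho_\pm=\rho+\chi_\pm*\rho$. By \eqref{rho}, $|\rho_\pm-\rho|\le C\theta^2\rho$, so these kernels are nonnegative for small $\theta$. Since $\zeta(\eps\xi)=1$ on the support of $\hat\rho$, we have $\hat\rho_\pm(\xi)=q(h\xi)^{\pm1}\hat\rho(\xi)$. This means that
\[
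\I_h^\A\rho=\I^\A\rho_+,\qquad\I^\A\rho=\I_h^\A\rho_-.
\]
For both choices of $v$, Proposition \ref{prop:wp}(c) and Lemma \ref{lem:conv} now give
\[
\tilde L^\A(v*\rho)=L^\A(v*\rho_\pm)\ge F^\A*\rho_\pm\ge F^\A*\rho-C\theta^2m.
\]
Lemma \ref{lem:comp} with $W=v*\rho$ completes the proof.\qed

\subsection{The proof of Theorem \ref{thm:laplow}}
Take $c^\A\equiv1$.

(a) Use one control, with $a=1$ and $f=h\cos(2\pi x_1/h)$. Then $u_h=-f$, while $u=-f/(1+(2\pi/h)^\sigma)$.

(b) We use an obstacle with a kink, formed by two smooth obstacles. Let
\[
g(x)=-|\sin x_1|=\sum_{n\ge1}b_n(\cos2nx_1-1),\qquad b_n=\frac4{\pi(4n^2-1)}.
\]
At frequency $2n$ the continuous and discrete symbols are $\psi_n=(2n)^\sigma$ and $p_n=|2h^{-1}\sin nh|^\sigma$, and $p_n\le\min\{\psi_n,(2/h)^\sigma\}$. Put
\[
A=\omega_\sigma(h)/h\le1,\qquad M=A\sum_nb_np_n.
\]
Splitting the sum at $n=1/h$ shows that $M\le C$. Take three controls:
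\[
a^\pm=0,\quad f^\pm=\pm A\sin x_1,\qquad a^0=1,\quad f^0=-M.
\]
Since $g\le0$ and $A(-\Delta_h)^{\sigma/2}g\le M$, the solution of the scheme is $u_h=Ag$.

Let $\theta\in(0,1)$, and let $\chi$ be the Gaussian kernel with $\hat\chi(\xi)=e^{-\theta^2h^2|\xi|^2}$. Write $\chi_n=e^{-4\theta^2h^2n^2}$ and $\Lambda=1+(-\Delta)^{\sigma/2}$. Proposition \ref{prop:wp}(c) gives $\Lambda(u*\chi)\le M$, and by scaling $\|\Lambda\chi\|_{L^1}\le C(\theta h)^{-\sigma}$. With $E=\|u-u_h\|_0$, it follows that
\begin{align*}
C(\theta h)^{-\sigma}\frac EA&\ge\Lambda(g*\chi)(0)-\frac MA\\
&=\sum_nb_n(\psi_n-p_n)\chi_n-\sum_nb_n(1+p_n)(1-\chi_n).
\end{align*}
The terms of the first sum are nonnegative. For $2/h\le n\le4/h$ we have $\psi_n-p_n\ge(4^\sigma-2^\sigma)h^{-\sigma}$ and $\chi_n\ge e^{-64}$, so this sum is at least $ch^{1-\sigma}$. The second sum is at most
\[
Ch^{-\sigma}\sum_nn^{-2}\min\{1,\theta^2h^2n^2\}\le C\theta h^{1-\sigma}.
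\]
Fixing $\theta$ small, we obtain $E\ge cAh=c\,\omega_\sigma(h)$.\qed

\section{Extensions}\label{sec:ext}

For Lipschitz data, the resolvent correction needs no symmetry and can include a drift. Consider \eqref{eq} with $\I^\A$ replaced by $\I^\A+b^\A\cdot D$, where the vectors $b^\A\in\rn$ are bounded and continuous in $\A$, and drop (A4). Proposition \ref{prop:wp} remains valid; see \cite[Section 7]{CJ}. Put $\bar\sigma=\max\{1,\sigma\}$ and assume that
\begin{equation}\label{drift}
b_\delta^\A:=b^\A-\int_{\delta\le|z|<1}\eta^\A(z)\,\nu_\A(dz)\quad\text{satisfies}\quad|b_\delta^\A|\le K\delta^{1-\bar\sigma}.
\end{equation}
For $\sigma\ne1$ this follows from (A2) and (A3), after increasing $K$. For $\sigma=1$ it holds under the hypotheses of \cite[Theorem 7.3]{CJ}, by \cite[Lemma 7.1]{CJ}.

Define $\I_h^\A$ by \eqref{res}, now with $\tau=\delta^{\bar\sigma}/K$ and
\[
\I_\delta^\A\phi=b_\delta^\A\cdot D\phi+\int\big(\phi(\cdot+y)-\phi-y\cdot D\phi\big)\mu_\delta^\A(dy).
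\]

\begin{thm}\label{thm:ext}
Assume (A1)--(A3) and \eqref{drift}, and let $\delta=h^{\frac2{2+\bar\sigma}}$. Then $\|u-u_h\|_0\le Ch^{\frac2{2+\bar\sigma}}$.
\end{thm}

\begin{proof}
We follow Section \ref{sec:pfres} with $\omega(r)=r$ and with $\bar\sigma$ in place of $\sigma$. The full operator is again $\I_\delta^\A+\I^{\A,\delta}$, and $\tau\mu^{\A,\delta}(\rn)\le1$. Estimate \eqref{dom} becomes
\[
|\tau\I_\delta^\A D^n\rho|\le C(\delta\eps^{-1}+\delta^2\eps^{-2})\eps^{-n}\rho\le C\theta\eps^{-n}\rho.
\]
The kernels $\rho_\pm^\A$ need no longer be even. Evenness was used only in Lemma \ref{lem:conv}, and it is not needed there now. Indeed, $v$ and $F^\A$ are Lipschitz, and $\|\phi*\chi\|_0\le\|\phi\|_{0,1}\int|y||\chi(y)|dy$ whenever $\int\chi=0$. The rest of the proof is unchanged.
\end{proof}

\begin{rem}
The exponent in Theorem \ref{thm:ext} equals $\frac23$ for $\sigma\le1$ and always exceeds $\frac12$. The exponents obtained in \cite[Theorem 7.3]{CJ} for the upwind diffusion corrected scheme are at most $\frac12$.
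\end{rem}

\end{document}
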